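\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\title{\bf Homogeneous Extremal Horizons: Classification, Scale-Invariant Solutions, and Flows to AdS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Static homogeneous extremal horizons are candidate gravity duals of anisotropic ground states. Iizuka et al.\ organized the five-dimensional ones by real four-algebras and used the Null Energy Condition (NEC) to discard some of them. They left open whether the new types occur without hyperscaling violation, and whether they can be joined to anti-de Sitter space. We answer both questions for every Lie algebra and every invariant metric, in four or more dimensions. A homogeneous horizon of vanishing area is the infrared end of an asymptotically locally AdS solution of gravity coupled to a massless sigma model, with some complete Riemannian target, if and only if it obeys the NEC. This happens exactly when its redshift exponent is at least an algebraically determined critical value. Above that value the horizon is itself an exact solution, with the symmetry group as target, and the flow to AdS can be given a charge density. We also show that the massive vector ansatz used earlier cannot give scale-invariant solutions obeying the NEC for the three new types to which it was applied.
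\end{abstract}

\newpage
\tableofcontents

\section{Introduction}\label{sec:intro}

In holography, the ground state of a deformed conformal field theory is described by the deep interior of an asymptotically anti-de Sitter space-time. Interiors with a scaling symmetry correspond to infrared fixed points, and one would like to know which of them can occur. There are three parts to this problem. One has to list the geometries allowed by symmetry and by an energy condition, find matter that supports them, and show that they are reached by a solution which starts in AdS.

For homogeneous horizons in five dimensions, a list based on the Bianchi three-algebras was given in \cite{Bianchi}. Iizuka, Kachru, Kundu, Narayan, Sircar, Trivedi and Wang \cite{Reduced} enlarged it to four-algebras which also act on the radial direction. They imposed the Null Energy Condition (NEC) on twelve families of algebras, using diagonal metrics and particular radial coordinates. For three of the surviving families, $A_{4,2}^a$, $A_{4,3}$ and $A_{4,6}^{a,b}$, they found solutions with massive vectors and a dilaton. The acceptable ones all have a non-zero hyperscaling violation exponent $\theta$. Solutions with $\theta=0$, and the connection to AdS, were posed as open problems.

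Progress on the connection to AdS has been made case by case. Numerical flows are known for helical horizons \cite{Bianchi} and for Lifshitz-like ones, see e.g.\ \cite{KLM,ALT,DGS,BPW}. Kachru, Kundu, Saha, Samanta and Trivedi \cite{Interp} gave interpolating metrics for Bianchi types II, III, VI and IX which respect the NEC, but did not obtain them as solutions of a matter theory. Amano has recently constructed many more homogeneous branes \cite{AmanoVI,Amano}, which in general are not asymptotically locally AdS, and has asked whether the vacuum type VI horizons are the ends of domain walls. The strongest existence theorem we know of is Riemannian and has no matter. It is due to Thompson \cite{Thompson}, who built from any non-flat unimodular solvsoliton an Einstein metric which is asymptotic to an Einstein solvmanifold at one end and to constant negative curvature at the other.

In this paper we treat all three parts of the problem for static horizons in $m+2\geq4$ dimensions whose spatial slice, radial direction included, is a Lie group $G$. Such a horizon has a redshift factor $e^{\beta s}$, where $s$ is proper radial distance. The field theory space is a subgroup $H$, on which scale transformations act through a matrix $D$, and its volume element is $e^{\kappa s}$ with $\kappa=\tr D$. Precise definitions of a horizon and of a flow are in \S\ref{sec:metrics} and \S\ref{sec:idea}. We prove the following.

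\begin{enumerate}
\item A horizon which is not a product $AdS_2\times H$ obeys the NEC if and only if $\kappa>0$ and $\beta\geq\beta_c$. Here $\beta_c$ is the largest real root of an explicit polynomial. The groups which occur are precisely the non-unimodular ones.

\item {\it A horizon with $\kappa>0$ is the infrared end of an asymptotically locally AdS solution of Einstein gravity, coupled to a negative cosmological constant and to massless scalars with some complete Riemannian target, if and only if it obeys the NEC.} This is our main result.

\item If $\beta>\beta_c$, the horizon is an exact solution with $\theta=0$ of the theory whose target is $G$ with an explicit left-invariant metric. This same theory contains the flow to AdS if $D$ is a normal matrix, and for arbitrary $D$ if $\beta$ is large enough.

\item If $H$ is Abelian, the massive vector ansatz of \cite{Reduced} can give a $\theta=0$ solution obeying the NEC only when $D$ is normal, however many vectors are used.
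\end{enumerate}

The matter in the second and third statements is a non-Abelian version of the linear axion and axion-dilaton systems of \cite{BCC,AW,ALT,DGS}. As in \cite{Bianchi,Reduced}, its couplings are chosen to suit the horizon. In the third statement they are finitely many constants. In the full generality of the second, the target metric is only $H$-invariant and depends on one of the scalars.

We begin in \S\ref{sec:NEC} with the metrics and the NEC. The obstruction for massive vectors is derived in \S\ref{sec:vectors}, and the sigma model solutions in \S\ref{sec:sigma}. In \S\ref{sec:flows} we construct the flows to AdS and add charge to them. In \S\ref{sec:5d} we specialize to the four-algebras and give explicit examples, among them the vacuum type VI domain walls. Limitations and open questions are discussed in \S\ref{sec:discussion}. Appendices A and B contain the radial equations and an estimate near the AdS boundary.

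\section{Null energy condition for homogeneous horizons}\label{sec:NEC}

In this section we solve the NEC without assuming a diagonal metric or a particular radial coordinate.

\subsection{The metrics}\label{sec:metrics}

Let $G$ be a connected, simply connected Lie group of dimension $m+1$, with algebra $\fg$ and a left-invariant Riemannian metric $h$. By a {\it homogeneous horizon} we mean a metric $-N^2dt^2+h$ on $\R\times G$, with $N>0$ a non-constant function on $G$, such that every left translation becomes an isometry when combined with a rescaling of $t$.

This condition says that $N(g_1g_2)/N(g_2)$ depends only on $g_1$. If we set $N=1$ at the identity, $\log N$ is therefore a homomorphism from $G$ to $\R$. We write
\be
\log N=\beta s\,,\qquad |ds|_h=1\,,\qquad \beta>0\,.
\ee
So symmetry forces the radial coordinate to be a homomorphism, and no other choice needs to be considered. The horizon lies at $s\to-\infty$.

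The kernel $H$ of $s$ is a normal subgroup of dimension $m$, with algebra $\fh$. Let $n\in\fg$ be the unit normal to $\fh$ with $ds(n)=1$, and define
\be
D=-\ad_n|_{\fh}\,,\quad S=\tfrac12(D+D^T)\,,\quad \kappa=\tr D\,,\quad \Theta_0=\beta+\kappa\,,\quad \lambda=\beta\Theta_0\,.
\ee
Each point of $G$ is uniquely of the form $x\exp(sn)$ with $x\in H$. In terms of the invariant one-forms $\omega=x^{-1}dx$, the metric is
\be\label{horizon}
g=ds^2-e^{2\beta s}dt^2+h_s\,,\qquad h_s=h(e^{sD}\omega,e^{sD}\omega)\,.
\ee
If $S=0$, then $h_s$ is constant and the space-time is $AdS_2\times H$. The horizon area vanishes if $\kappa>0$, a condition called ``Nernst's law'' in \cite{Reduced}.

\subsection{Solving the NEC}

The level sets of $s$ in $G$ have extrinsic curvature $S_s=e^{-sD}Se^{sD}$, whose derivative at $s=0$ is $[S,D]$. From eq.(\ref{ricci}) we find $R^t{}_t=-\lambda$. The tensor
\be\label{defM}
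M=\Ric(g)+\lambda g
\ee
thus has no time components, and is a left-invariant symmetric form on $G$. Its blocks, with $X\in\fh$, are
\begin{align}
M(n,n)&=\beta\kappa-\tr S^2\,,\label{Mnn}\\
M(n,X)&=(\dv S)(X)=\tr(S\ad_X)-\tr\ad_{SX}\,,\label{MnX}\\
M|_{\fh}&=\Ric_H-[S,D]+\Theta_0(\beta-S)\,.\label{Mhh}
\end{align}
Here $\Ric_H$ is the Ricci curvature of $(H,h)$, and we use $h$ to identify forms with matrices. If $e_t$ is the unit time direction and $e$ is a unit spatial vector, then $\Ric(e_t+e,e_t+e)=M(e,e)$. The NEC is therefore $M\geq0$. This is the matrix $M$ of \cite{Reduced}, and in geometry its positivity is known as the substatic condition, see e.g.\ \cite{BF}.

Suppose that $S\neq0$. By eq.(\ref{Mnn}) the NEC requires
\be\label{radialNEC}
\beta\kappa\geq\tr S^2>0\,.
\ee
Hence $\kappa>0$, so Nernst's law is a consequence of the NEC. In particular $\fg$ is not unimodular, i.e.\ $\tr\ad$ does not vanish identically. We also obtain a bound on the operator norm of $S$,
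\be\label{Sbound}
\|S\|\leq\sqrt{\beta\kappa}\leq\tfrac12\Theta_0\,.
\ee

Conversely, fix any $(G,h,s)$ with $\kappa>0$ and regard $M=M(\beta)$ as a function of $\beta$. At large $\beta$ the blocks (\ref{Mnn}) and (\ref{Mhh}) grow like $\beta\kappa$ and $\beta^2$, while (\ref{MnX}) is constant, so $M(\beta)>0$. The derivative $dM/d\beta$ is block diagonal, with blocks $\kappa$ and $2\beta+\kappa-S$. By eq.(\ref{Sbound}),
\be\label{monotone}
\frac{dM}{d\beta}\geq\frac{\kappa}{2}\,h\qquad\text{for all }\beta\geq\frac{\tr S^2}{\kappa}\,,
\ee
and below this range the NEC fails. The NEC therefore holds on a closed half-line $\beta\geq\beta_c>0$. The form $M$ is degenerate at $\beta_c$ and positive definite above it, so $\beta_c$ is the largest real root of $\det M(\beta)$.

Finally, any non-unimodular algebra admits data with $\kappa>0$. The functional $-\tr\ad$ vanishes on $[\fg,\fg]$, so for any $h$ we can take $ds$ to be a positive multiple of it.

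In summary, a horizon which is not a product obeys the NEC exactly when
\be\label{classification}
\kappa>0\,,\qquad\beta\geq\beta_c\,.
\ee

\section{An obstruction for massive vector fields}\label{sec:vectors}

The three families solved in \cite{Reduced} have $H=\R^3$ and a matrix $D$ which is not normal, i.e.\ which does not commute with $D^T$. We now show why no acceptable solution with $\theta=0$ was found for them.

At $\theta=0$ their system, extended to any number of vectors and any dimension, has the Lagrangian
\be
R+\Lambda-2(\nabla\Phi)^2-\frac14e^{2\alpha\Phi}\sum_I\left(F_I^2+\mu_I^2A_I^2\right)\,.
\ee
We allow either sign for $\mu_I^2$. The dilaton is linear in $s$, with $\alpha\Phi=\nu s$, and $\nu=0$ covers the theory with no dilaton. Each $A_I$ is $e^{-\nu s}$ times a constant combination of $e^{\beta s}dt$ and the components of $e^{sD}dx$.

Take $H=\R^m$, so that $h_s=e^{sD^T}e^{sD}$, and assume the NEC. If $S=0$ then $D$ is already normal, so we may use eq.(\ref{radialNEC}). The $x$-components of $A_I$ form a column $a_I=e^{s(D^T-\nu)}b_I$ with $b_I$ constant. With a dot for $d/ds$ and $Z=e^{2\nu s}$, the vector equations and the Einstein equations along $H$ are
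\begin{align}
\frac{d}{ds}\left(Ze^{\Theta_0s}h_s^{-1}\dot a_I\right)&=\frac{\mu_I^2}{2}Ze^{\Theta_0s}h_s^{-1}a_I\,,\\
-e^{-\Theta_0s}\frac{d}{ds}\left(e^{\Theta_0s}S_s\right)&=\frac Z2\sum_Ih_s^{-1}\Big(\dot a_I\dot a_I^T+\frac{\mu_I^2}{2}a_Ia_I^T\Big)-c\,\Theta_0\,.
\end{align}
The number $c$ collects all terms proportional to the metric, and is constant by scale invariance. The first equation turns the sum in the second into a total derivative. This gives
\be
\frac{d}{ds}\left(e^{\Theta_0s}e^{-sD}Je^{sD}\right)=0\,,\qquad J=S-c+(D-\nu)^TQ\,,\qquad Q=\frac12\sum_Ib_Ib_I^T\,,
\ee
or $[D,J]=\Theta_0J$.

The eigenvalues of $[D,\cdot\,]$ are differences of eigenvalues of $D$. The real parts of the eigenvalues of $D$ lie between the extreme eigenvalues of $S$, which differ by at most
\be
\sqrt{2\tr S^2}\leq\sqrt{2\beta\kappa}<\Theta_0\,.
\ee
So $\Theta_0$ is not an eigenvalue of $[D,\cdot\,]$, and $J=0$.

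Now put $P=c-S$, and let $W=D-S$ be the antisymmetric part of $D$. Multiplying $J=0$ on the right by $D-\nu$ gives
\be\label{PW}
(c-\nu)P-P^2+PW=(D-\nu)^TQ(D-\nu)\,.
\ee
The right-hand side is symmetric and non-negative. Its symmetry implies $PW=-WP$. If $WP\neq0$, then $W$ maps some eigenvector of $P$ with eigenvalue $p\neq0$ to an eigenvector with eigenvalue $-p$. The expectation values of eq.(\ref{PW}) in these two unit eigenvectors are $\pm(c-\nu)p-p^2$. Their sum is negative, which is impossible. Hence $WP=PW=0$, so $W$ commutes with $S$.

We conclude that $D$ is normal and $h_s=e^{2sS}$. The only solutions are diagonal anisotropic Lifshitz metrics, and the other horizons need a different kind of source.

\section{Scale-invariant solutions from sigma models}\label{sec:sigma}

Here we find matter that supports every horizon with $\beta>\beta_c$. Consider scalars $\phi$ taking values in a Riemannian manifold with metric $\gamma$, with the action
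\be\label{action}
I=\int d^{m+2}x\sqrt{-g}\left\{R+\Lambda-\gamma_{AB}(\phi)\,\partial_\mu\phi^A\partial^\mu\phi^B\right\}\,,\qquad\Lambda=m\lambda>0\,.
\ee
As in \cite{Reduced}, positive $\Lambda$ means a negative cosmological constant. There is no potential. Any constant $\phi$ gives an AdS vacuum of radius $\ell=\sqrt{(m+1)/\lambda}$, in which all the scalars are massless. The field equations are
\be\label{eom}
\Ric(g)+\lambda g=\phi^*\gamma\,,\qquad\tau(\phi)=0\,,
\ee
where $\tau^A=\Box\phi^A+\Gamma^A_{BC}\,\partial\phi^B\cdot\partial\phi^C$.

For any $g$ and $\phi$, the stress tensor $\phi^*\gamma-\frac12|d\phi|^2g$ has divergence $\gamma_{AB}\tau^A\partial_\mu\phi^B$. The contracted Bianchi identity then gives a fact which we will use repeatedly:
\be\label{bianchi}
\text{\it where $d\phi$ is onto, the first equation in (\ref{eom}) implies the second.}
\ee
This observation is familiar from the study of harmonic maps and of prescribed Ricci curvature \cite{BE,DK}.

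Now take a horizon with $\kappa>0$ and $\beta>\beta_c$. Then $\lambda=\beta\Theta_0$ is positive, and $M$ is a left-invariant Riemannian metric on $G$, hence complete. We choose
\be\label{solution}
\text{target}=G\,,\qquad\gamma=M(\beta)\,,\qquad\phi(t,s,x)=x\exp(sn)\,.
\ee
The Einstein equation is just eq.(\ref{defM}). Since $\phi$ is the projection of $\R\times G$ onto $G$, the scalar equation follows from (\ref{bianchi}).

So the metric (\ref{horizon}) is an exact solution, with no hyperscaling violation. The scalars are invariant under $G$ up to an isometry of the target, as linear axions are under translations.

\section{Flows to anti-de Sitter space}\label{sec:flows}

\subsection{General idea}\label{sec:idea}

By a {\it flow} to the horizon (\ref{horizon}) we mean a smooth solution of the field equations with metric
\be\label{flowmetric}
g=dr^2-e^{2u(r)}dt^2+h(r)\,,\qquad-\infty<r<\infty\,,
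\ee
where $h(r)$ is a left-invariant metric on $H$, subject to two conditions.
\begin{itemize}
\item {\bf UV:} As $r\to\infty$, the metric $e^{-2r/\ell}(g-dr^2)$ converges to a non-degenerate metric on $\R\times H$, the extrinsic curvature tends to $1/\ell$, and the scalars converge. This is what we mean by asymptotically locally AdS.
\item {\bf IR:} The end $r\to-\infty$ can be identified with the region $s\to-\infty$ of $\R\times G$ so that the components of $g$, in the invariant orthonormal frame of (\ref{horizon}), converge with all their derivatives to those of (\ref{horizon}).
\end{itemize}
A constant rescaling of $g$ changes $\lambda$ but leaves $\Ric+\lambda g$, and so $\gamma$, unchanged. We use this freedom when convenient.

One direction of the main result is immediate. Every solution of eq.(\ref{eom}) obeys the NEC because $\gamma>0$, and the NEC passes to the infrared limit.

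The converse takes three steps. For normal $D$ the equations reduce to a three-dimensional system which we can control globally (\S\ref{sec:normal}). For arbitrary $D$ and large $\beta$ they are a small perturbation of one such case (\S\ref{sec:large}). Finally, eq.(\ref{monotone}) lets us raise $\beta$ slowly from any allowed value to a large one (\S\ref{sec:all}).

\subsection{Normal $D$}\label{sec:normal}

Suppose that $[S,D]=0$, so that $S_s=S$, and that $\kappa\geq0$. This includes all the static diagonal Bianchi attractors of \cite{Bianchi} which obey the NEC. We take
\be\label{normalansatz}
g=dr^2+e^{2a(r)}\left(-e^{2\beta b(r)}dt^2+h_{b(r)}\right)\,,\qquad\phi=x\exp(b(r)n)\,.
\ee
Each radial slice is a rescaled copy of a slice of the horizon. This ansatz, and the use of an invariant region below, are adapted from Thompson's vacuum construction \cite{Thompson}. We will see that it remains consistent with the source $\phi^*M$, with no soliton or unimodularity condition on $H$.

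Let a prime denote $d/dr$, and set
\be
v=a'\,,\qquad y=b'\,,\qquad w=e^{-2a}\,,\qquad\Theta=(m+1)v+\Theta_0y\,.
\ee
The extrinsic curvature is $v+\beta y$ along $t$ and $v+yS$ along $H$, and its trace is $\Theta$. We impose $\Ric+\lambda g=\phi^*M$, using eq.(\ref{ricci}). The components with one index along $r$ and one along $H$ agree identically, both sides being $y\,\dv S$. The components along $H$ read
\be
w\Ric_H-(v'+y'S)-\Theta(v+yS)+\lambda=w\left(\Ric_H+\lambda-\Theta_0S\right)\,,
\ee
and the $tt$ component is $(v+\beta y)'+\Theta(v+\beta y)=\lambda$. Both are satisfied if
\be\label{3d}
v'=\lambda(1-w)-\Theta v\,,\qquad y'=\Theta_0w-\Theta y\,,\qquad w'=-2vw\,.
\ee
On eliminating $\Theta'$ with these equations, the $rr$ component becomes $C=0$, where
\be
C=m(m+1)v^2+2m\Theta_0vy+\kappa\Theta_0y^2-m\lambda-\Theta_0(\kappa-m\beta)w\,.
\ee
Differentiating and using eq.(\ref{3d}) gives $C'=-2\Theta C$.

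The horizon is the fixed point $(v,y,w)=(0,1,1)$, at which $C=0$. The eigenvalues of the linearization there are $-2\Theta_0$ and
\be
\sigma_\pm=\tfrac12\Big(-\Theta_0\pm\sqrt{\Theta_0^2+8\lambda}\Big)\,.
\ee
Only $\sigma_+$ is positive, and its eigenvector has $\sigma_+\delta w=-2\delta v\neq0$. So one orbit leaves the fixed point into the region
\be
v>0\,,\qquad y>0\,,\qquad0<w<1\,.
\ee
It cannot leave this region, because $w$ decreases and stays positive, $v'>0$ at $v=0$, and $y'>0$ at $y=0$. In the region we have $v'\leq\lambda-(m+1)v^2$ and $y'\leq\Theta_0(1-y^2)$, so the orbit is bounded and exists for all $r$. Since $C^2$ is non-increasing and tends to zero as $r\to-\infty$, the constraint holds everywhere.

For $r\geq0$ we have $v'\geq\lambda(1-w(0))-v\sup\Theta$, so $v$ is bounded below by a positive constant. The third equation in (\ref{3d}) then shows that $w$ decays exponentially, and the second shows the same for $y$. The first equation can be written as
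\be
(v-\ell^{-1})'=-(m+1)(v+\ell^{-1})(v-\ell^{-1})-\lambda w-\Theta_0yv\,,
\ee
so $v\to1/\ell$ exponentially. Hence $a-r/\ell$ and $b$ converge, which is the UV condition. The IR condition holds with $s=b(r)$.

If $\beta>\beta_c$, then (\ref{bianchi}) applies because $y>0$, and we have a flow in the theory (\ref{solution}). If $M=0$, the same orbit is a flow in pure gravity. For $H=\R^m$ and $D=0$ it is the neutral extremal axion brane of \cite{BCC,AW}, which we use next.

\subsection{Arbitrary $D$ at large $\beta$}\label{sec:large}

Fix any $(G,h,s)$ with $\kappa>0$. We show that the theory (\ref{solution}) contains a flow for all sufficiently large $\beta$.

When $D$ is not normal, the shape of the slices has to change along the flow. We use the general metric (\ref{flowmetric}) with $\phi=x\,\psi(r)$, where $\psi$ is a curve in $G$. Define
\be\label{variables}
p=u'\,,\quad\xi=\psi^{-1}\psi'\,,\quad k=h(r)(\Ad_\psi\cdot\,,\Ad_\psi\cdot\,)\,,\quad K=\Ad_\psi^{-1}\big(\tfrac12h(r)^{-1}h'(r)\big)\Ad_\psi\,.
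\ee
Thus $\xi\in\fg$, $k$ is an inner product on $\fh$, and $K$ is self-adjoint with respect to $k$. With $\Theta=p+\tr K$, the evolution equations derived in Appendix A form the autonomous system
\be\label{system}
\begin{aligned}
p'&=\lambda-\Theta p\,,\\
k'&=2kK+k\ad_\xi+\ad_\xi^Tk\,,\\
K'&=\lambda-\Theta K+[K,\ad_\xi]+k^{-1}\left(\Ric(k)-\gamma|_{\fh}\right)\,,\\
\xi'&=-\Theta\xi-\nabla^\gamma_\xi\xi-T(k)\,.
\end{aligned}
\ee
The Ricci tensor $\Ric(k)$, the connection $\nabla^\gamma$, and the vector $T(k)$ of eq.(\ref{tension}) are polynomials in $k^{\pm1}$, $\gamma^{\pm1}$ and the structure constants. They vanish when the structure constants do.

We need the unstable manifold theorem in the following form \cite{HPS}. The orbits of a smooth vector field which approach a zero exponentially as $r\to-\infty$ form, near that zero, a manifold tangent to the generalized eigenspaces whose eigenvalues have positive real part. If no eigenvalue has zero real part, the zero is called hyperbolic. In that case every $C^1$-close vector field has a unique nearby zero, and its local unstable manifold depends continuously on the vector field.

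Multiply the space-time metric by $L^2=\beta\Theta_0$, which sets $\lambda=1$. The horizon is then the zero of eq.(\ref{system}) at
\be\label{zero}
p=\beta/L\,,\qquad k=L^2h|_{\fh}\,,\qquad K=S/L\,,\qquad\xi=n/L\,.
\ee
Let $e_i$ be an $h$-orthonormal basis of $\fh$, and write everything in the basis
\be
E_i=e_i/L\,,\qquad E_0=n/\sqrt{\beta\kappa}\,.
\ee
In this basis all structure constants are $O(\beta^{-1/2})$. By eqs.(\ref{Mnn})--(\ref{Mhh}), the matrix of $\gamma=M(\beta)$ is $1+O(\beta^{-1})$. As $\beta\to\infty$, the system therefore converges in $C^1$ on compact sets to
\be\label{limit}
p'=1-\Theta p\,,\qquad k'=2kK\,,\qquad K'=1-\Theta K-k^{-1}\,,\qquad\xi'=-\Theta\xi\,.
\ee
The zero (\ref{zero}), which has $\xi=\sqrt{\kappa/\Theta_0}\,E_0$, converges to $(p,k,K,\xi)=(1,1,0,0)$.

The linearization of eq.(\ref{limit}) at this point is
\be
\delta p'=-2\delta p-\tr\delta K\,,\qquad\delta k'=2\delta K\,,\qquad\delta K'=\delta k-\delta K\,,\qquad\delta\xi'=-\delta\xi\,.
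\ee
Its eigenvalues are $1$, $-1$ and $-2$, so the zero is hyperbolic. Moreover, the orbit of \S\ref{sec:normal} for $H=\R^m$, $D=0$, $\beta=1$ gives a solution of eq.(\ref{limit}),
\be
p=v+y\,,\qquad k=e^{2a}\,,\qquad K=v\,,\qquad\xi=0\,,
\ee
which lies on the unstable manifold and runs to AdS.

Choose a point of this solution in the local unstable manifold. For large $\beta$, the unstable manifold of the zero (\ref{zero}) contains a point as close to it as we wish. Appendix B shows that running to AdS is stable under small changes of the initial point, the structure constants and $\gamma$. So for large $\beta$ there is an orbit of eq.(\ref{system}) which starts at the zero (\ref{zero}) and satisfies the UV condition. By Appendix A it satisfies the constraint equations too.

It remains to check the IR condition. The function $s(\psi(r))$ has derivative $ds(\xi)\to1/L$ as $r\to-\infty$. So $\phi$ identifies the infrared end of a spatial slice with a half-space of $G$. Under this identification the spatial metric is the inner product on $\fg$ which equals $k$ on $\fh$ and has $\xi$ as unit normal. It converges exponentially, with all derivatives, to $L^2h$. Also $(u-\beta s)'=p-\beta\,ds(\xi)$ decays exponentially, so $u-\beta s$ has a limit, which we absorb into $t$. The orbit is therefore a flow.

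\subsection{All horizons allowed by the NEC}\label{sec:all}

Now take any horizon with $\kappa>0$ and $\beta\geq\beta_c$, and fix $\lambda=\beta(\beta+\kappa)$. Choose $\beta_1>\beta$ so large that \S\ref{sec:large} applies to $(G,h,s,\beta_1)$, and rescale that flow to have the same $\lambda$. We will join it to the given horizon by a metric with $R^t{}_t=-\lambda$ for which $\Ric+\lambda g$ is positive on spatial vectors. By (\ref{bianchi}), any such metric is a solution, with this tensor as the target metric.

\medskip\noindent{\bf Solving the $tt$ equation.}
Consider the $H$-invariant metrics
\be\label{gluemetric}
g=-e^{2u(s)}dt^2+L(s)^2\,\hat h(s)
\ee
on $\R\times G$, where $\hat h(s)$ is a curve of inner products on $\fg$. Define
\be
X=\hat h^{-1}ds\,,\quad q=ds(X)\,,\quad\hat\kappa=-\frac{\tr\ad_X}{q}\,,\quad V=\sqrt{\frac{\det\hat h}{\det h}}\,,\quad B=\dot u\,.
\ee
We have $R^t{}_t=-e^{-u}\Delta e^u$, where $\Delta$ is the spatial Laplacian, and
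\[
\Delta e^u=(L^{m+1}V)^{-1}\dv_h\left(L^{m-1}VBe^uX\right)\,.
\]
A left-invariant vector field $Y$ has $\dv_hY=-\tr\ad_Y$. For $B>0$, the equation $R^t{}_t=-\lambda$ is therefore equivalent to
\be\label{tt}
\lambda L^2=qB\,(B+\hat\kappa+\dot f)\,,\qquad\text{where}\quad e^f=L^{m-1}VqB\,.
\ee

We treat $\hat h(s)$ and $f(s)$ as free data and solve eq.(\ref{tt}) algebraically for $B$ and $L$. Eliminating $L$ gives
\be
VqB\left[qB(B+\hat\kappa+\dot f)/\lambda\right]^{(m-1)/2}=e^f\,.
\ee
If $\hat\kappa+\dot f>0$, the left-hand side has positive derivative in $B$ and runs from $0$ to $\infty$. So there is a unique positive solution, and it is smooth in $(\hat h,f,\dot f)$. This determines the metric (\ref{gluemetric}) up to a rescaling of $t$.

For this metric, $\tilde\gamma=\Ric+\lambda g$ is an $H$-invariant tensor on $G$. Its components in a left-invariant frame are smooth functions of $\hat h$, $f$ and their first three derivatives.

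If $\hat h=h$ and $f$ is constant, then $B=B(f)$ and $L$ are constant, with $dB/df>0$. The metric is a rescaled horizon with exponent $B(f)$, so $\tilde\gamma=M(B(f))$. Define $f_0<f_1$ by $B(f_0)=\beta$ and $B(f_1)=\beta_1$. At $f_0$ we have $L=1$, which is the given horizon.

\medskip\noindent{\bf Raising the exponent, $s\leq0$.}
Let $\eta(z)$ be smooth, positive and non-decreasing, with $\eta=z^{-2}$ for $z\leq-2$ and $\eta=1$ for $z\geq0$. Its first three derivatives are bounded by a constant times $\eta$. For $0<\delta<1$ take
\be
\hat h=h\,,\qquad f=f_0+(f_1-f_0)\,\eta(\delta s)\,.
\ee
Then $\hat\kappa+\dot f\geq\kappa>0$, and the first three derivatives of $f$ are bounded by a constant times $\delta\,(f-f_0)$. Since $f$ stays in a compact interval, so is the difference $\tilde\gamma-M(B(f))$. On the other hand, eq.(\ref{monotone}) gives $M(B(f))\geq M(\beta)+2c_1(f-f_0)h$ for some $c_1>0$. For small $\delta$ we conclude that
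\be\label{positive}
\tilde\gamma\geq M(\beta)+c_1(f-f_0)\,h\geq\frac{c_2}{1+s^2}\,h\,,\qquad c_2>0\,.
\ee
This holds even at $\beta=\beta_c$, where $M(\beta)$ is degenerate. As $s\to-\infty$, the functions $L-1$ and $B-\beta$ and all their derivatives are $O(s^{-2})$. So $u-\beta s$ converges, and the IR condition holds.

If $\beta>\beta_c$ we can instead let $\eta$ vanish for $z\leq-2$. Then $\tilde\gamma\geq M(\beta)-O(\delta)h$ is uniformly positive for small $\delta$, and the solution coincides with (\ref{solution}) for $s\leq-2/\delta$.

\medskip\noindent{\bf Attaching the flow, $s\geq0$.}
Along the $\beta_1$ flow, $s(\psi(r))$ has positive derivative on some half-line $r\leq r_*$. It is bounded below on $r\geq r_*$ because $\psi$ converges. Replacing $\psi$ by $\exp(s_0n)\psi$, with the same $(p,k,K,\xi)$, gives another solution and shifts $s$ by $s_0$. For large $s_0$ the whole region $r\geq r_*$ therefore has $s>2$, and $\phi$ identifies the region $s\leq2$ of the flow with that of $\R\times G$.

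In this region the flow has the form (\ref{gluemetric}), and we may take $L$ to be the constant belonging to $f_1$. Call its data $(\hat h_*,f_*)$. By the infrared convergence shown in \S\ref{sec:large}, these data tend to $(h,f_1)$ in $C^3$ on $0\leq s\leq2$ as $s_0\to\infty$. Let $\chi(s)$ be a smooth cutoff which is $0$ for $s\leq0$ and $1$ for $s\geq1$. On $0\leq s\leq2$ we use the data
\be
\hat h=h+\chi\,(\hat h_*-h)\,,\qquad f=f_1+\chi\,(f_*-f_1)\,.
\ee
For large $s_0$ we have $\hat\kappa+\dot f>0$, and $\tilde\gamma$ is close to $M(\beta_1)$ and hence positive. On $1\leq s\leq2$ the metric is exactly that of the $\beta_1$ flow, by uniqueness in eq.(\ref{tt}), and so $\tilde\gamma=M(\beta_1)$ there.

We can now define a smooth target metric on $G$ by
\be
\gamma=\tilde\gamma\quad(s\leq2)\,,\qquad\gamma=M(\beta_1)\quad(s\geq1)\,.
\ee
For $s\leq2$ we take the metric just built, with $\phi$ the projection onto $G$. The Einstein equation holds by construction, and the scalar equation by (\ref{bianchi}). Beyond $s=2$ we continue with the $\beta_1$ flow, which stays in the part of the target where $\gamma=M(\beta_1)$. Gaussian normal coordinates put the result in the form (\ref{flowmetric}).

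The target is complete. Indeed, $\gamma\geq c_3h/(1+s^2)$ on all of $G$ for some $c_3>0$. A curve of finite $\gamma$-length thus has bounded $s$, hence finite $h$-length, and $h$ is complete.

In summary, every horizon satisfying eq.(\ref{classification}) is the infrared end of a flow in a theory (\ref{action}) with $m+1$ scalars and a complete target. This proves the main result.

\subsection{Finite charge density}

For $\beta>\beta_c$ the flows can also carry charge. Add to the Lagrangian a Maxwell term $-\frac14ZF^2$, with $Z=e^{-2\nu s(\phi)}$ and $\nu>\kappa$, and take $F=\mathcal{E}e^udr\wedge dt$. Gauss's law says that the charge density $Q_e=Z\mathcal{E}\sqrt{\det h(r)}$ is constant. In the variables (\ref{variables}),
\be
Z\mathcal{E}^2=\frac{\zeta^2}{\det k}\,,\qquad\zeta=Q_e\,e^{\nu s}\det\Ad_\psi\,,\qquad\zeta'=\left(\nu\,ds(\xi)+\tr\ad_\xi\right)\zeta\,.
\ee
The Maxwell field enters eq.(\ref{system}) only through terms proportional to $Z\mathcal{E}^2$. So the horizon, with $\zeta=0$, is a zero of the enlarged system. It gains the eigenvalue $(\nu-\kappa)\,ds(\xi)>0$, with eigenvector along $\zeta$.

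Every point of the neutral unstable manifold near the zero, including the zero itself, is therefore a limit of points of the enlarged unstable manifold with $\zeta\neq0$. All our neutral flows begin on the neutral unstable manifold, if in \S\ref{sec:all} we use the $\eta$ which vanishes for $z\leq-2$. A solution starting at a sufficiently close charged point follows the neutral flow over any given finite range of $r$, including the range where the target is not homogeneous. It then runs to AdS by Appendix B, and satisfies the constraints by Appendix A.

We obtain flows with $Q_e\neq0$ and the same infrared geometry. Their chemical potential $\int\mathcal{E}e^udr$ is finite, because the integrand $\zeta e^{\nu s+u}/\sqrt{\det k}$ decays exponentially at both ends.

\section{5d space-times governed by four-algebras}\label{sec:5d}

We now set $m=3$. We use the names of \cite{Patera} for the algebras and the bases listed in \S7 of \cite{Reduced}. For a diagonal metric with $\lambda_4=1$, our $s$ and $\beta$ are $-r$ and $-\beta_t$ there.

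\subsection{The allowed algebras}

For a fixed radial direction, we can make $n$ point along any vector on the positive side of $\fh$ by choosing $h$. So $\kappa>0$ can be arranged unless $\tr\ad$ is a non-negative multiple of $ds$. The twelve indecomposable families divide as follows.

\begin{itemize}
\item $A_{4,2}^a$ $(a\neq-2)$, $A_{4,3}$, $A_{4,4}$, $A_{4,5}^{a,b}$ $(a+b\neq-1)$, $A_{4,6}^{a,b}$ $(a\neq-2b)$, $A_{4,7}$, $A_{4,9}^b$ $(b\neq-1)$, $A_{4,11}^a$ $(a\neq0)$ and $A_{4,12}$ are non-unimodular. For every invariant metric, each has $\theta=0$ solutions and flows to AdS.

\item $A_{4,1}$, $A_{4,8}$ and the remaining members of $A_{4,2}^a$, $A_{4,5}^{a,b}$, $A_{4,6}^{a,b}$ violate the NEC for every metric and every radial direction. They are unimodular, so the NEC would force $\ad_n$ to be antisymmetric. In the nilpotent algebra $A_{4,1}$ this would make $n$ central, but the center lies in $[\fg,\fg]\subset\fh$. In the others $\fh=[\fg,\fg]$ is spanned by $e_1,e_2,e_3$, and $\ad_n$ has a non-zero real eigenvalue.

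\item $A_{4,10}$ is unimodular, and gives only products of $AdS_2$ with a type II space.
\end{itemize}

One case discarded in \cite{Reduced} returns when off-diagonal metrics are allowed. This is $A_{4,12}$ with radial direction $x^4$, for which $\fh$ is spanned by $e_1,e_2,e_3$. Choosing $h$ so that $n=e_4+\epsilon e_3$ with $\epsilon>0$ gives $\kappa=2\epsilon$. So this case also has exact solutions and flows.

\subsection{$A_{4,2}^a$, $A_{4,3}$ and $A_{4,6}^{a,b}$}

The metrics of \cite{Reduced} for these algebras have $H=\R^3$ and
\be
D=\begin{pmatrix}a&0&0\\0&b&c\\0&-\tilde c&b\end{pmatrix}\,,\qquad c>0\,.
\ee
Here $(b,\tilde c)=(1,0)$ for $A_{4,2}^a$, $(a,b,\tilde c)=(1,0,0)$ for $A_{4,3}$, and $\tilde c=1/c$ for $A_{4,6}^{a,b}$. The matrix is normal only if $c=\tilde c$, when the rotation drops out of the metric. In all other cases the obstruction of \S\ref{sec:vectors} applies.

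The target metric (\ref{solution}) has $M(n,X)=0$ and
\begin{align}
M(n,n)&=\beta(a+2b)-a^2-2b^2-\tfrac12(c-\tilde c)^2\,,\\
M|_{\fh}&=\Theta_0(\beta-a)\ \oplus\ \left[\Theta_0(\beta-b)+\frac{c-\tilde c}{2}\begin{pmatrix}c+\tilde c&-\Theta_0\\-\Theta_0&-c-\tilde c\end{pmatrix}\right]\,.
\end{align}
Its eigenvalues agree with those listed in \S8 of \cite{Reduced}.

For example, take $A_{4,2}^1$ with $c=1$ and $\beta=2$, and write $\varpi=dx^2+s\,dx^3$. Then
\be
g=ds^2-e^{4s}dt^2+e^{2s}\left[(dx^1)^2+\varpi^2+(dx^3)^2\right]
\ee
solves eq.(\ref{eom}) with $\Lambda=30$, with $\phi=(s,x^1,x^2,x^3)$, and with
\be
\gamma=\tfrac52\,ds^2+e^{2s}\left[5(dx^1)^2+\tfrac{11}2\varpi^2-5\,\varpi\,dx^3+\tfrac92(dx^3)^2\right]\,.
\ee
As a check on (\ref{bianchi}), the equation for the scalar $s$ is $\Theta_0M(n,n)=\tr(M|_{\fh}D)$, and both sides equal $25/2$.

Since $H$ is Abelian, the flows for these three families have a flat boundary. The dual theory lives in Minkowski space, with marginal couplings that are linear in the spatial coordinates.

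\subsection{Type VI horizons in pure gravity}

Let $H$ have the orthonormal forms $e^{x^3}dx^1$, $e^{cx^3}dx^2$, $dx^3$, with $c\neq1$. Then $\Ric_H=-\diag(1+c,\,c+c^2,\,1+c^2)$. Take
\be
\Theta_0=\sqrt{2(1-c+c^2)}\,,\qquad\beta=\frac{1+c^2}{\Theta_0}\,,\qquad D=\frac{1-c}{\Theta_0}\diag(-c,1,0)\,.
\ee
All three blocks (\ref{Mnn})--(\ref{Mhh}) vanish. These are the zero-temperature vacuum solutions of \cite{AmanoVI}.

As $D$ is symmetric, \S\ref{sec:normal} joins each of them to an asymptotically locally $AdS_5$ region with boundary $\R\times H$, with no matter at all. This gives the domain walls asked for in \cite{AmanoVI}. For $c=-1$, where $H$ is unimodular, the solution is the Lorentzian form of one of the metrics of \cite{Thompson}.

\section{Discussion}\label{sec:discussion}

For static homogeneous horizons of vanishing area, the NEC is the only obstruction to appearing at the end of a holographic flow, provided one is free to choose the sigma model. The list of horizons given by eq.(\ref{classification}) therefore cannot be shortened by any further condition that holds for all such flows.

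Several questions remain. For non-normal $D$ we found the flow in the homogeneous theory (\ref{solution}) only at large $\beta$, and we do not know whether it persists down to $\beta_c$ without deforming the target. We have also not asked which targets arise in string theory.

Our flows preserve $H$ at every radius, so the boundary metric is in general curved when $H$ is non-Abelian. The interpolating metrics of \cite{Interp} for types II, III and VI have flat spatial slices in the ultraviolet, at the cost of breaking $H$. Our results do not turn those metrics into solutions.

We have not studied stability under time-dependent perturbations, or compared the energies of competing solutions. Like the Lifshitz metric, the horizons with $M(n,n)>0$ have divergent tidal forces: the Ricci curvature along an affinely parametrized radial null geodesic grows as $M(n,n)e^{-2\beta s}$. Finally, stationary horizons, and homogeneous slices which are not group manifolds, lie outside the class treated here.

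\appendix

\section{Appendix A: The radial equations}

\subsection{Ricci curvature}

Let $g=dr^2+g_r$, with extrinsic curvature $\mathcal{K}=\frac12g_r^{-1}g_r'$ and $\Theta=\tr\mathcal{K}$. The Gauss, Codazzi and Riccati equations give
\be\label{ricci}
R_{rr}=-\Theta'-\tr\mathcal{K}^2\,,\qquad R_{ra}=\nabla_b\mathcal{K}^b{}_a-\partial_a\Theta\,,\qquad R^a{}_b=R^a{}_b(g_r)-(\mathcal{K}'+\Theta\mathcal{K})^a{}_b\,.
\ee
For eq.(\ref{flowmetric}), $\Theta$ depends only on $r$, and $g_r$ is the product of the time line with $(H,h(r))$.

\subsection{Evolution equations}

For $\phi=x\psi(r)$ we have $\phi^{-1}d\phi=\Ad_\psi^{-1}\omega+\xi\,dr$. The $tt$ Einstein equation is the first line of eq.(\ref{system}). The second line follows from the definition of $k$ and from $(\Ad_\psi)'=\Ad_\psi\ad_\xi$.

The map $\Ad_\psi$ is an automorphism of $\fh$ and an isometry from $k$ to $h(r)$. Conjugating the Einstein equation along $H$ by this map turns the intrinsic curvature and the source into $k^{-1}\Ric(k)$ and $k^{-1}\gamma|_{\fh}$. It turns $\mathcal{K}'$ into $K'-[K,\ad_\xi]$. This gives the third line.

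Finally, translating $\tau(\phi)$ to the identity of $G$ gives
\be\label{tension}
\tau=\xi'+\nabla^\gamma_\xi\xi+\Theta\xi+T(k)\,,\qquad T(k)=\sum_i\left(\nabla^\gamma_{e_i}e_i-\nabla^k_{e_i}e_i\right)\,.
\ee
Here $e_i$ is a $k$-orthonormal basis of $\fh$, and $\nabla^\gamma$, $\nabla^k$ are the Levi-Civita connections acting on left-invariant fields. The first two terms are the radial acceleration of $\phi$, the third comes from the mean curvature of the slice, and $T(k)$ is the contribution along the slice. This is the fourth line.

\subsection{Constraints}

Consider an orbit of eq.(\ref{system}) which tends to the horizon as $r\to-\infty$. The tensor $E=\Ric+\lambda g-\phi^*\gamma$ has at most the components $C=E_{rr}$ and $j_i=E_{ri}$, where $j$ is an invariant one-form on $H$. After using the evolution equations, $C$ and $|j|$ are continuous functions of $(p,k,K,\xi)$. They vanish at the horizon, which solves all the field equations.

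Since $\tau=0$, the tensor $E-\frac12(\tr E)g$ is conserved. This gives
\be
j'=-\Theta j\,,\qquad C'=-2\Theta C-2\dv j\,,
\ee
and hence $(|j|^2)'=-2\langle j,(\Theta+\mathcal{K})j\rangle$. Near the horizon $\Theta+\mathcal{K}$ is positive, by eq.(\ref{Sbound}). There $|j|^2$ is non-increasing and tends to zero as $r\to-\infty$, so $j=0$. The same reasoning then gives $C=0$. As the equations are linear and homogeneous, $j$ and $C$ vanish for all $r$. With a Maxwell field the argument is the same, once its stress tensor is included in $E$.

\section{Appendix B: Stability of the AdS end}

For a solution of eq.(\ref{system}), define
\be
\rho=e^{-u}\,,\qquad\bar k=\rho^2k\,,\qquad Y=(\rho,\delta p,\delta K,\xi)=(\rho,\ p-\ell^{-1},\ K-\ell^{-1},\ \xi)\,.
\ee
We say that the solution runs to AdS if $Y\to0$ and $\bar k$ converges to an inner product $\bar k_\infty$ as $r\to\infty$. The orbit of \S\ref{sec:normal} does so. We show that this property implies the UV condition, and that it survives small changes of the data at a finite radius, of the structure constants and of $\gamma$.

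Fix a closed ball $\mathcal{B}$ of inner products centered at $\bar k_\infty$. The estimates below are uniform for $\bar k\in\mathcal{B}$, for $|Y|\leq1$, and for nearby structure constants and $\gamma$. Norms are Euclidean norms of components in a fixed basis.

By scaling, $k^{-1}(\Ric(k)-\gamma|_{\fh})$ and $T(k)$ are $\rho^2$ times smooth functions of $\bar k$. Also $[K,\ad_\xi]=[\delta K,\ad_\xi]$. All these terms are $O(|Y|^2)$. With $\delta\Theta=\delta p+\tr\delta K$, the equations up to $O(|Y|^2)$ are
\be
\begin{aligned}
\ell\rho'&=-\rho\,,&\qquad\ell\,\delta p'&=-(m+1)\delta p-\delta\Theta\,,\\
\ell\xi'&=-(m+1)\xi\,,&\ell\,\delta K'&=-(m+1)\delta K-\delta\Theta\,.
\end{aligned}
\ee
The terms in $\delta\Theta$ contribute $-\delta\Theta^2/\ell\leq0$ to $\frac12(|Y|^2)'$. We also have the exact equation $\bar k'=2\bar k(\delta K-\delta p)+\bar k\ad_\xi+\ad_\xi^T\bar k$. So for some constant $c_0$,
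\be
\tfrac12(|Y|^2)'\leq-\ell^{-1}|Y|^2+c_0|Y|^3\,,\qquad|\bar k'|\leq c_0|Y|\,.
\ee

Suppose that at some radius $r_0$ the point $\bar k$ is within half the radius of $\mathcal{B}$ from the center, and $|Y|<\epsilon\leq\min\{1,(2c_0\ell)^{-1}\}$. As long as $\bar k$ stays in $\mathcal{B}$, we have $|Y|\leq\epsilon\,e^{-(r-r_0)/2\ell}$, and $\bar k$ moves by at most $2c_0\ell\epsilon$. For small $\epsilon$ it therefore never leaves $\mathcal{B}$. The solution then exists for all $r\geq r_0$, $Y$ decays exponentially, and $\bar k$ converges.

Since $\delta p$ and $\xi$ are integrable, $u-r/\ell$ and $\psi$ converge as well, and they move by only $O(\epsilon)$. Together with $h(r)=e^{2u}\bar k(\Ad_\psi^{-1}\cdot\,,\Ad_\psi^{-1}\cdot\,)$, this gives the UV condition.

A solution which runs to AdS meets the conditions at $r_0$ strictly, for large $r_0$. By continuous dependence on a finite interval, so does every sufficiently close solution of a sufficiently close system. This proves the claim.

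In the charged case the extra sources are proportional to $\zeta^2\rho^{2m}/\det\bar k=O(|Y|^2)$, and $\zeta'=O(|Y|)$ for bounded $\zeta$. The same proof applies with the pair $(\bar k,\zeta)$ in place of $\bar k$.

\end{document}
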